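\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\A{\mathbb A}\def\T{\mathbb T}
\def\Sp{\mathbb S}\def\M{\mathcal M}\def\Hh{\mathfrak H}\def\Bb{\mathfrak B}
\def\E{\mathsf E}\def\ff{\mathfrak f}\def\1{\mathbf 1}
\def\eps{\varepsilon}\def\wt{\widetilde}\def\wh{\widehat}
\def\le{\leqslant}\def\ge{\geqslant}\def\la{\langle}\def\ra{\rangle}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Homogenization of linear Boltzmann operators in periodic media with voids}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

\medskip
We study the linear Boltzmann operator
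$$
(\A_\eps u)(x,v)=-\eps^{-1}\la v,\nabla\ra u(x,v)+\eps^{-2}\sigma(x/\eps)\int_{\Sp}\mu(x/\eps,v,v')\bigl(u(x,v)-u(x,v')\bigr)\,dv'
$$
in $L_2(\R^d\times\Sp)$, where $d\ge2$ and $\Sp$ is the unit sphere. The cross-section $\sigma\ge0$ is an arbitrary bounded measurable periodic function that is not identically zero. The kernel $\mu$ lies between two positive constants and need not be symmetric. We prove that, apart from the particles that have never collided, $e^{-t\A_\eps}$ is approximated in the operator norm by a heat semigroup in a moving frame, with a diffusion matrix depending on the scale. This matrix stays bounded if and only if the mean free path, averaged over the phase space, is finite. It grows at most logarithmically, and logarithmic growth occurs if and only if the medium contains an empty slab. For symmetric scattering the coefficient of the logarithm is computed explicitly. With a pseudodifferential effective operator the error is $O(\eps^{1/2})$ for every $\sigma$, and this exponent is optimal. Under a moment condition the error is $O(\eps)$.

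\bigskip
\noindent\textbf{Keywords}: linear Boltzmann equation, periodic homogenization, operator estimates, voids, superdiffusion, effective drift.

\section*{Introduction}

\noindent{\sl The problem and an outline of the results}

Consider a particle that flies with velocity $v/\eps$, $v\in\Sp$, and is scattered from $v$ to $v'$ at the rate $\eps^{-2}\sigma(x/\eps)\mu(x/\eps,v,v')$. Its generator is $-\A_\eps$, where
\begin{equation}\label{0.1}
(\A_\eps u)(x,v)=-\frac1\eps\la v,\nabla\ra u(x,v)+\frac1{\eps^{2}}\,\sigma\Bigl(\frac x\eps\Bigr)\int_{\Sp}\mu\Bigl(\frac x\eps,v,v'\Bigr)\bigl(u(x,v)-u(x,v')\bigr)\,dv'.
\end{equation}
The particle density solves $\partial_tf+\A_\eps^*f=0$. This is the one-speed equation of neutron transport and radiative transfer in a medium whose period is comparable with the mean free path.

If $\sigma$ is bounded away from zero, the macroscopic limit is a diffusion equation. We ask what the limit is when $\sigma$ is allowed to vanish, that is, when the medium contains voids. In this case the formal diffusion coefficient may be infinite, and the operator on the cell may have no spectral gap. To the best of our knowledge the question has been open. We answer it for every bounded measurable periodic $\sigma\ge0$.

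Let $\T_\eps$ be the operator \eqref{0.1} without the term containing $u(x,v')$, so that $e^{-t\T_\eps}$ describes the particles that have not collided. Let $\M$ be the average over $v$. Our main result is the relation
\begin{equation}\label{0.2}
\Bigl\|e^{-t\A_\eps}-e^{-t\T_\eps}-\exp\Bigl(t\operatorname{div}g\bigl(\tfrac{\sqrt t}{\eps}\bigr)\nabla+\tfrac t\eps\la\alpha,\nabla\ra\Bigr)\M[q_0^\eps]\Bigr\|_{L_2\to L_2}\to0,\qquad t/\eps^2\to\infty.
\end{equation}
Here $q_0^\eps(x,v)=q_0(x/\eps,v)$, the function $q_0$ is the {\it periodic equilibrium density}, $\alpha$ is the {\it effective drift}, and $g(L)$ is the {\it effective matrix at scale} $L$. The term $e^{-t\T_\eps}$ becomes negligible after averaging over $v$. Thus bounded periodic coefficients never lead to fractional diffusion.

The matrix $g(L)$ has a finite limit exactly when the mean free path is integrable over the phase space of the cell. In all cases $g(L)=O(\ln L)$, and this order is attained exactly when $\sigma$ vanishes on a slab. For instance, if $\mu$ is symmetric in $v,v'$, then $q_0=1$, $\alpha=0$, and
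\begin{equation}\label{0.3}
\frac{g(L)}{\ln L}\to\frac{|S^{d-2}|}{(d-1)|S^{d-1}|}\sum_{k}\frac1{|k|}\Bigl(\sum_{J}|J|^2\Bigr)\Bigl(I-\frac{k\otimes k}{|k|^2}\Bigr).
\end{equation}
The outer sum is over the primitive vectors $k\in\Z^d$ up to sign. The inner sum is over the maximal open arcs $J\subset\R/\Z$ such that $\sigma=0$ almost everywhere on $\{x:\la k,x\ra\in J\}$.

\medskip\noindent{\sl Known homogenization results for transport equations}

The joint diffusion and homogenization limit was derived by Larsen \cite{La} and justified in \cite{BLP,Se}. Eigenvalue problems were treated in \cite{AB}, kernels without detailed balance in \cite{GM}, and other relations between the two small scales in \cite{BH}. This theory concerns media in which collisions take place everywhere. A vanishing scattering coefficient was considered by Bardos, Bernard, Golse and Sentis \cite{BBGS}. Their optically thin inclusions have macroscopic size, so no homogenization is involved.

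\medskip\noindent{\sl Voids and long free flights}

In reactor physics, streaming through a lattice of holes has been studied since Behrens \cite{Be}. It is known there that the usual formulas for the diffusion coefficient diverge for plane gaps; see the survey \cite{Ge}. On the torus, Bernard and Salvarani \cite{BS} showed that exponential relaxation holds only under a geometric control condition; see also \cite{HL}.

Logarithmic corrections have been proved for other models: a Knudsen gas between two plates \cite{BGT}, the planar Lorentz gas with infinite horizon \cite{SV}, and the Boltzmann--Grad limit of the periodic Lorentz gas \cite{MT}. For periodic hard obstacles the bound $O(1/s)$ for the tail of the free path goes back to Bourgain, Golse and Wennberg \cite{BGW}. The exact tail was conjectured by Dettmann \cite{De} and established by N\'andori, Sz\'asz and Varj\'u \cite{NSV}. The coefficients in \eqref{0.3} have Dettmann's form. We need versions of both tail results for merely measurable $\sigma$, and we prove them in \S5.

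\medskip\noindent{\sl Operator estimates}

Birman and Suslina \cite{BSu} obtained operator-norm estimates in homogenization by treating it as a threshold effect at the edge of the spectrum. Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ} extended this approach to non-self-adjoint convolution type operators whose kernels have three finite moments. Their approximation contains a drift and the kernel of the adjoint periodic operator, as \eqref{0.2} does. We know of no earlier operator-norm estimate for the homogenization of \eqref{0.1}, even for positive $\sigma$.

\subsection{Methods}
We take three ideas from \cite{PSSZ}. The kernel of the adjoint operator is used as a weight that makes the fibre operators accretive. The threshold expansion uses only as much smoothness in the quasimomentum as the moments provide. Positivity of the effective matrix is obtained by comparing this expansion with an a priori bound.

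The scheme cannot be applied to the fibres of $\A_\eps$ directly, because zero need not be an isolated point of the spectrum. We apply it to the operator $K$ that leads from one collision to the next, as in the classical integral form of the transport equation. It is a non-symmetric operator of convolution type, and its second moment may be infinite. Its leading part is isolated by a Schur complement, which replaces the contour integral of \cite{PSSZ}. Non-smooth expansions of this kind are also familiar in probability; see \cite{AD}.

The main new ingredient is a bound for the tail of the free path that is uniform in the starting point and requires no regularity of $\sigma$. To pass from resolvents to exponentials we use standard tools: the Plancherel theorem, Kato smoothness, and averaging of the semigroup identity.

\subsection{Structure of the paper}
Section 1 introduces the fibre operators and the operator $K$. Threshold approximations are derived in \S2. In \S3 we approximate the resolvent and the exponential of the fibre operators. The main results are in \S4. Two appendices deal with the free path (\S5) and with the function $q_0$ (\S6).

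\subsection{Notation}
The cell $\Omega=[0,1)^d$ is identified with the torus, and $\wt\Omega=[-\pi,\pi)^d$. The measure $dv$ on $\Sp=S^{d-1}$ is normalized, and $\M u=\int_\Sp u\,dv$. We put $Y=\Omega\times\Sp$, $y=(x,v)$ and $y_s=(x+sv,v)$. Multiplication by $f$ is denoted by $[f]$, and $D=-i\nabla$. A norm without a subscript is an $L_2$ norm or the corresponding operator norm. Positive constants $c,C$ depend only on $d$, $\sigma$ and $\mu$.

\section{Transport operators: direct integral and a priori estimates}

\subsection{The operator $\A$}
Throughout the paper $d\ge2$, and $\sigma$, $\mu$ are Borel functions, $\Z^d$-periodic in $x$, such that
\begin{equation}\label{1.1}
0\le\sigma(x)\le\sigma_+<\infty,\qquad\bar\sigma:=\int_\Omega\sigma\,dx>0,\qquad0<\mu_-\le\mu(x,v,v')\le\mu_+<\infty.
\end{equation}
Put
$$
p(x,v)=\sigma(x)\int_\Sp\mu(x,v,v')\,dv',\qquad(\Pi u)(x,v)=\frac{\int_\Sp\mu(x,v,v')u(x,v')\,dv'}{\int_\Sp\mu(x,v,v')\,dv'}.
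$$
For $\eps=1$ our operators are $\T=-\la v,\nabla\ra+[p]$ and $\A=\T-[p]\Pi$. They are bounded perturbations of the skew-adjoint operator $-\la v,\nabla\ra$. The Gelfand transform in $x$ decomposes them into direct integrals of the operators
$$
\T(\xi)=-\la v,\nabla+i\xi\ra+[p],\qquad\A(\xi)=\T(\xi)-[p]\Pi,\qquad\xi\in\wt\Omega,
$$
which act in $L_2(Y)$ with periodic conditions.

\subsection{Free flights}
The probabilities of flying for time $s$ without a collision, forward and backward, are
$$
W_s(y)=\exp\Bigl(-\int_0^sp(y_{s'})\,ds'\Bigr),\qquad\wt W_s(y)=W_s(y_{-s}).
$$
We have $(e^{-s\T(\xi)}u)(y)=e^{is\la\xi,v\ra}W_s(y)u(y_s)$. Both $\M W_s$ and $\M\wt W_s$ are bounded by
$$
\Theta(s):=\sup_x\int_\Sp\exp\Bigl(-\mu_-\int_0^s\sigma(x+s'v)\,ds'\Bigr)dv.
$$
The following estimate is proved in \S5.

\begin{proposition}\label{tail}
Under conditions \eqref{1.1} we have $\Theta(s)\le C(1+s)^{-1}$.
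\end{proposition}

We treat two cases at once. In general we put $\beta=1/2$. We may put $\beta=1$ if
\begin{equation}\label{mom}
\int_0^\infty s\,\Theta(s)\,ds<\infty.
\end{equation}

By Proposition \ref{tail}, for every $x$ and almost every $v$ the measure $-dW_s(y)=p(y_s)W_s(y)\,ds$ is a probability distribution of the flight time $s$. We write $\E_y$ for the corresponding mean. For a function $\zeta=\zeta(v)$ with $\Re\zeta\ge0$ put
$$
N_\zeta u(y)=\int_0^\infty e^{-\zeta s}W_s(y)u(y_s)\,ds,\qquad\wt N_\zeta u(y)=\int_0^\infty e^{-\zeta s}\wt W_s(y)u(y_{-s})\,ds.
$$
The map $y\mapsto y_s$ preserves $dy$, and $W_{s+s'}(y)=W_s(y)W_{s'}(y_s)$. Hence, whenever the integrals converge absolutely,
\begin{equation}\label{id}
\int_Y(N_\zeta u)u'\,dy=\int_Yu\,\wt N_\zeta u'\,dy,\qquad N_0p=\wt N_0p=1,\qquad N_0-N_\zeta=\zeta N_\zeta N_0.
\end{equation}
The last identity also holds for $\wt N$. The first two give
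\begin{equation}\label{kac}
\int_Yp\,N_0u\,dy=\int_Yu\,dy,\qquad u\ge0.
\end{equation}

\begin{lemma}\label{moments}
Let $0<r\le1$ and $\vartheta(s)=\|\M W_s\|_{L_2(\Omega;\sigma dx)}$. Then
\begin{gather}
\label{m1}\sup_x\int_\Sp\E_y\min\{1,rs\}^2\,dv\le Cr^{2\beta},\\
\label{m2}\int_0^\infty\vartheta(s)\,ds\le C,\qquad\int_0^\infty\min\{1,rs\}\,\vartheta(s)\,ds\le Cr^\beta.
\end{gather}
The same estimates hold for backward flights.
\end{lemma}

\begin{proof}
The left side of \eqref{m1} is at most $2r^2\int_0^{1/r}s\Theta(s)\,ds\le Cr^{2\beta}$.

The function $\int_YpW_s\,dy=-\frac d{ds}\int_Y\wt W_s\,dy$ is non-increasing. Its integral over $(s/2,s)$ is at most $\Theta(s/2)$, and the function itself is at most $C\Theta(s)$. It is therefore bounded by $C(1+s)^{-1}\Theta(s/2)$. Consequently,
$$
\vartheta(s)^2\le C\Theta(s)\int_YpW_s\,dy\le C(1+s)^{-1}\Theta(s/2)^2.
$$
Now \eqref{m2} follows from Proposition \ref{tail} if $\beta=1/2$, and from \eqref{mom} if $\beta=1$. Backward flights are treated in the same way.
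\end{proof}

\subsection{The kernel of the adjoint operator and accretivity}
The next statement is proved in \S6.

\begin{proposition}\label{dens}
There is a function $q_0$ on $Y$ with $0<q_-\le q_0\le q_+<\infty$ and $\int_Yq_0\,dy=1$ such that
\begin{equation}\label{q0}
q_0=\wt N_0(p\psi),\qquad\text{where}\quad\psi(x,v):=\frac{\int_\Sp\mu(x,v',v)q_0(x,v')\,dv'}{\int_\Sp\mu(x,v,v')\,dv'}.
\end{equation}
\end{proposition}

It follows that $\la v,\nabla\ra q_0=p\psi-pq_0$, that is, $\A(0)^*q_0=0$. By the definition of $\psi$,
\begin{equation}\label{psi}
\int_Ypq_0\,\Pi u\,dy=\int_Yp\psi\,u\,dy.
\end{equation}
If
\begin{equation}\label{sdb}
\int_\Sp\mu(x,v,v')\,dv'=\int_\Sp\mu(x,v',v)\,dv',
\end{equation}
we take $q_0=\psi=1$. The {\it effective drift} is $\alpha=\int_Yv\,q_0\,dy$. Clearly $|\alpha|<1$.

Integration by parts gives $\Re(-q_0\la v,\nabla+i\xi\ra u,u)=\frac12\int_Y(p\psi-pq_0)|u|^2dy$. Adding the collision term and using \eqref{psi}, we get
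$$
\Re\bigl([q_0]\A(\xi)u,u\bigr)=\frac12\int_Y\int_\Sp q_0(x,v)\sigma(x)\mu(x,v,v')|u(x,v)-u(x,v')|^2\,dv'\,dy\ge0.
$$
Therefore
\begin{equation}\label{bdd}
\|e^{-t\A(\xi)}\|\le(q_+/q_-)^{1/2},\qquad t\ge0,\quad\xi\in\wt\Omega.
\end{equation}

\subsection{The operator $K(\xi,z)$}
From now on $z=\lambda+i\omega$, $\lambda\ge0$, and $\zeta(v)=z-i\la\xi,v\ra$. For $\lambda>0$ we have $(\T(\xi)+z)^{-1}=N_\zeta$. Define
$$
Fu(y)=N_\zeta(pu)(y)=\E_y\,e^{-\zeta s}u(y_s),\qquad K=K(\xi,z)=\Pi F,\qquad K_0=K(0,0).
$$
We use the Hilbert space $\Hh=L_2(Y;pq_0\,dy)$ and the Banach space $\Bb$ with the norm
$$
\|u\|_\Bb^2=\int_\Omega\sigma(x)\operatorname*{ess\,sup}_v|u(x,v)|^2\,dx.
$$
The embedding $\Bb\subset\Hh$ and the operator $\Pi:\Hh\to\Bb$ are bounded. By \eqref{kac} and the inequality $|Fu|^2\le N_0(p|u|^2)$, the operator $F$ is bounded in $\Hh$. So $K:\Hh\to\Bb$ is bounded, uniformly in $\xi$ and $z$.

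Relations \eqref{psi}, \eqref{id} and \eqref{q0} give
\begin{equation}\label{inv}
K_01=1,\qquad\int_Ypq_0\,K_0u\,dy=\int_Ypq_0\,u\,dy.
\end{equation}
Thus $K$ is a contraction in $\Hh$. The orthogonal projector $P$ of $\Hh$ onto the constants commutes with $K_0$. We put $Q=I-P$.

For $\lambda>0$ the function $u=(\A(\xi)+z)^{-1}f$ satisfies $u=N_\zeta f+F\Pi u$. Hence
\begin{equation}\label{res}
(\A(\xi)+z)^{-1}=N_\zeta+F(I-K)^{-1}\Pi N_\zeta
\end{equation}
whenever $I-K$ is invertible in $\Bb$.

\begin{lemma}\label{gap}
In the space $\Hh$ we have $\|K_0^2Q\|<1$ and
$$
\|K(\xi,z)^2\|\le1-c\min\{1,|\xi|^2+\omega^2\},\qquad\xi\in\wt\Omega,\quad\lambda\ge0.
$$
\end{lemma}

\begin{proof}
Let $u_j=K^ju$, $\bar u_j=\M u_j$ and $\mathcal D=\|u_0\|_\Hh^2-\|u_2\|_\Hh^2$. The value $u_{j+1}(x,v)$ is the mean of $\theta U$, where
$$
\theta=e^{-\lambda s},\qquad U=e^{is(\la\xi,v'\ra-\omega)}u_j(x+sv',v').
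$$
The mean is taken over a distribution of $(v',s)$ whose density is at least $c\,\sigma(x+sv')$ for $s\le s_0:=\sqrt d+1$. Since $(1-\theta)^2\le1-\theta^2$,
$$
\E|U|^2-|\E\,\theta U|^2=\E(1-\theta^2)|U|^2+\E|\theta U-\E\,\theta U|^2\ge\tfrac12\E|U-\E\,\theta U|^2.
$$
We integrate this against $pq_0\,dy$ and use \eqref{inv}. For $j=0,1$ we obtain
\begin{equation}\label{var}
\int_Y\int_\Sp\int_0^{s_0}\sigma(x)\sigma(x+sv')\,|U-u_{j+1}(x,v)|^2\,ds\,dv'\,dy\le C\mathcal D.
\end{equation}

The quantity $U$ does not depend on $v$. Moreover, $\int_\Sp\int_0^{s_0}\sigma(x+sv')\,ds\,dv'\ge c$, as polar coordinates show. So \eqref{var} yields $\|u_{j+1}-\bar u_{j+1}\|_\Hh^2\le C\mathcal D$. We may therefore replace $u_1,u_2$ by $\bar u_1,\bar u_2$ in \eqref{var} with $j=1$. In polar coordinates this gives
\begin{equation}\label{var2}
\int_\Omega\int_\Omega\sigma(x)\sigma(x')\,|e^{i\phi_n}\bar u_1(x')-\bar u_2(x)|^2\,dx\,dx'\le C\mathcal D,\qquad n\in\{0,\pm e_1,\dots,\pm e_d\},
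\end{equation}
where $h=x'-x$ and $\phi_n=\la\xi,h+n\ra-\omega|h+n|$.

If $\xi=0$ and $z=0$, then \eqref{var2} shows that $u_1$ is within $C\mathcal D^{1/2}$ of a constant. For $u\perp1$ we have $u_1\perp1$. Hence $\|u\|_\Hh^2\le\|u_1\|^2_\Hh+\mathcal D\le C\mathcal D$, which is the first statement.

In general, \eqref{var2} and the triangle inequality give
$$
\int_\Omega\sigma(x')|\bar u_1(x')|^2H(x')\,dx'\le C\mathcal D,\qquad H(x'):=\int_\Omega\sigma(x)\sum_n|e^{i(\phi_n-\phi_0)}-1|^2\,dx.
$$
We estimate $H$ in two ways. First, $|\phi_{e_j}-\phi_0-\xi_j|\le|\omega|$, so $H\ge c|\xi|^2-C\omega^2$. Second,
$$
\phi_{e_1}+\phi_{-e_1}-2\phi_0=-\omega\chi(h),\qquad\chi(h)=|h+e_1|+|h-e_1|-2|h|\in[0,2].
$$
The function $\chi$ is analytic and non-constant on the connected set $\R^d\setminus\{0,\pm e_1\}$. Hence it maps the Lebesgue measure on $(-1,1)^d$ to an absolutely continuous measure. The set of $b\in[0,2]$ with $|e^{i\omega b}-1|\le\eta\min\{1,|\omega|\}$ has measure at most $C\eta$ for all $\omega\ne0$. For a small fixed $\eta$ its preimage in $(-1,1)^d$ therefore has measure at most $\bar\sigma/(2\sigma_+)$. It follows that $H\ge c\min\{1,\omega^2\}$.

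Together the two bounds give $H\ge c\min\{1,|\xi|^2+\omega^2\}$. Since $\|u\|_\Hh^2\le2\|\bar u_1\|_\Hh^2+C\mathcal D$, the second statement follows.
\end{proof}

We have $(I-K)^{-1}=(I+K)(I-K^2)^{-1}$ and $(I-K)^{-1}=I+K(I-K)^{-1}$. Hence, for $(\xi,\omega)\neq0$,
\begin{equation}\label{apr}
\|(I-K)^{-1}\|_{\Bb\to\Bb}\le C\big/\min\{1,|\xi|^2+\omega^2\}.
\end{equation}
Likewise, the reduced resolvent $R_1=\sum_{n\ge0}K_0^nQ=Q+K_0R_1$ is bounded in $\Hh$ and in $\Bb$.

\section{Threshold characteristics of the operator $K(\xi,z)$}

\subsection{Threshold approximations}
In this section $\lambda>0$ and $r:=|\xi|+|z|\le1$. We use the notation
$$
a=\la\xi,v-\alpha\ra,\qquad w=z-i\la\alpha,\xi\ra,\qquad\rho=|w|+|\xi|^2.
$$
Then $\zeta=w-ia$, $|w|\le r\le|w|+2|\xi|$, and $r^2\le C\rho$. Let
$$
m=N_01,\qquad\wt m=\wt N_0q_0,\qquad\Delta=K_0-K,\qquad\ff(u)=\int_Ypq_0\,\Delta u\,dy.
$$
The function $m(y)=\E_ys$ is the {\it mean free path} from the point $y$.

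\begin{lemma}\label{exp}
We have $\|\Delta\|_{\Bb\to\Bb}\le Cr^\beta$, $\|\Delta1\|_\Bb\le Cr$ and $|\ff(u)|\le Cr\|u\|_\Bb$. Moreover, $\M m$ and $\M\wt m$ belong to $L_2(\Omega;\sigma dx)$, and
$$
\|\Delta1-\Pi(\zeta m)\|_\Bb\le Cr^{1+\beta},\qquad\Bigl|\ff(u)-\int_Yp\,\zeta\wt m\,u\,dy\Bigr|\le Cr^{1+\beta}\|u\|_\Bb.
$$
\end{lemma}

\begin{proof}
We have $|1-e^{-\zeta s}|\le2\min\{1,rs\}$. The Cauchy inequality and \eqref{m1} give $|\Delta u|^2\le Cr^{2\beta}\M N_0(p|u|^2)$. With \eqref{kac} this proves the first bound.

By \eqref{id}, \eqref{q0} and \eqref{psi},
$$
\Delta1=\Pi(\zeta N_\zeta1),\qquad\ff(u)=\int_Yp\,u\,(\wt N_0-\wt N_\zeta)(p\psi)\,dy=\int_Yp\,u\,\zeta\wt N_\zeta q_0\,dy.
$$
By \eqref{m2} and the Minkowski inequality, $\M m$ and $\M\wt m$ belong to $L_2(\Omega;\sigma dx)$. For the same reason, $\M|N_\zeta1-m|$ and $\M|\wt N_\zeta q_0-\wt m|$ have norms $O(r^\beta)$ in this space. The remaining bounds follow.
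\end{proof}

For small $r$ the operator $\wh R=(I+R_1\Delta)^{-1}R_1$ is well defined in $\Bb$. It maps into $Q\Bb$, and $\wh R1=0$, $\|\wh R-R_1\|_{\Bb\to\Bb}\le Cr^\beta$. We solve $(I-K)u=f$ in the form $u=b+u'$, where $b$ is a constant and $u'\in Q\Bb$. Applying $R_1$ to the equation gives $u'=\wh R(f-b\Delta1)$. Integrating the equation against $pq_0$ gives $\ff(u)=\int_Ypq_0f\,dy$. These two relations are equivalent to the equation. Thus $I-K$ is invertible if and only if
$$
\gamma(\xi,z):=\ff(1)-\ff(\wh R\Delta1)\ne0,
$$
and then
\begin{equation}\label{schur}
(I-K)^{-1}f=\wh Rf+\gamma^{-1}\Bigl(\int_Ypq_0f\,dy-\ff(\wh Rf)\Bigr)(1-\wh R\Delta1).
\end{equation}

Define a real symmetric matrix $g^c$ and the {\it effective symbol} $\Lambda$ by
\begin{equation}\label{Lam}
\la g^c\xi,\xi\ra=\int_Yp\,a\wt m\,R_1\Pi(am)\,dy,\qquad
\Lambda(\xi)=\la g^c\xi,\xi\ra+\int_Yq_0\,a^2\int_0^\infty e^{ias}W_s\,ds\,dy.
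\end{equation}
The first integral converges by Lemma \ref{exp}. In the second, $W_s$ decreases to zero, so the improper integral over $s$ exists for $a\ne0$ and is bounded by $2/|a|$.

\begin{proposition}\label{thr}
For small $r$ we have $|\gamma(\xi,z)-w-\Lambda(\xi)|\le Cr^\beta\rho$.
\end{proposition}

\begin{proof}
By Lemma \ref{exp} and the relation $\zeta=w-ia$,
$$
-\ff(\wh R\Delta1)=-\int_Yp\,\zeta\wt m\,R_1\Pi(\zeta m)\,dy+O(r^{2+\beta})=\la g^c\xi,\xi\ra+O(|w|r+r^{2+\beta}).
$$
Next, $\ff(1)=G(\zeta)$, where $G(\zeta):=\int_Yp\psi\,\E_y(1-e^{-\zeta s})\,dy$. By \eqref{id} and \eqref{q0} we have $\int_Yp\psi\,\E_ys\,dy=\int_Yq_0\,dy=1$. Therefore
$$
|G(w-ia)-G(-ia)-w|\le C|w|\int_Yp\,\E_y\bigl(s\min\{1,rs\}\bigr)dy\le C|w|\int_0^\infty\min\{1,rs\}\vartheta(s)\,ds\le C|w|r^\beta.
$$
It remains to compute $G(-ia)$. For $\Re\zeta>0$, identities \eqref{id} and \eqref{q0} give
$$
G(\zeta)=\int_Y\zeta\,\wt N_\zeta(p\psi)\,dy=\int_Y\zeta\,(q_0-\zeta\wt N_\zeta q_0)\,dy=\int_Yq_0\,\zeta\,\E_ye^{-\zeta s}\,dy.
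$$
By continuity the resulting equality holds for $\zeta=-ia$. Since $\int_Yq_0a\,dy=0$, we get $G(-ia)=\int_Yq_0\,ia\,\E_y(1-e^{ias})\,dy$. This is the last term in \eqref{Lam}.
\end{proof}

\subsection{The effective matrix}
The {\it effective matrix at scale} $L>0$ is
\begin{equation}\label{gL}
g(L)=g^c+\int_0^L\int_Yq_0\,(v-\alpha)\otimes(v-\alpha)\,W_s\,dy\,ds.
\end{equation}
It is real, symmetric and non-decreasing in $L$. We have $|e^{ias}-1|\le|a|s$ and, by monotonicity, $|\int_L^\infty e^{ias}W_s\,ds|\le2W_L/|a|$. Hence
\begin{equation}\label{cmp}
|\Lambda(\xi)-\la g(L)\xi,\xi\ra|\le C\int_Y\Bigl(|a|^3\int_0^LsW_s\,ds+|a|W_L\Bigr)dy.
\end{equation}
For $L=1/|\xi|$ the right side is $O(|\xi|^2)$, by Proposition \ref{tail}. In particular,
\begin{equation}\label{im}
|\Im\Lambda(\xi)|\le C|\xi|^2,\qquad-C|\xi|^2\le\Re\Lambda(\xi)\le C|\xi|^2\ln(2/|\xi|),\qquad0<|\xi|\le1.
\end{equation}

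\begin{proposition}\label{pos}
There is $\delta_0\in(0,1/4)$ such that for $|\xi|\le\delta_0$ and all $z$ with $\lambda>0$
\begin{equation}\label{p1}
\Re\Lambda(\xi)\ge c|\xi|^2,\qquad|w+\Lambda(\xi)|\ge c\rho.
\end{equation}
If also $|z|\le3\delta_0$, then
\begin{equation}\label{p2}
|\gamma|\ge c\rho,\qquad|\gamma^{-1}-(w+\Lambda)^{-1}|\le Cr^\beta/\rho.
\end{equation}
Moreover, $g(L)\ge cI$ for all sufficiently large $L$.
\end{proposition}

\begin{proof}
Let $\xi\ne0$ and let $r$ be small. Formula \eqref{schur} gives $P(I-K)^{-1}1=\gamma^{-1}\int_Ypq_0\,dy$. So \eqref{apr} implies $|\gamma|\ge c|\xi|^2$. Choose $z$ so that
$$
w=\eta+\max\{0,-\Re\Lambda\}-i\Im\Lambda,\qquad0<\eta\le|\xi|^2.
$$
By \eqref{im} we have $|w|\le C|\xi|^2$. Letting $\eta\to0$ in Proposition \ref{thr}, we obtain $c|\xi|^2\le\max\{0,\Re\Lambda\}+C|\xi|^{2+\beta}$. This proves the first inequality in \eqref{p1} for small $\xi$.

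The second inequality follows from $|w+\Lambda|\ge\lambda+c|\xi|^2$ and $|\Im w|\le|w+\Lambda|+C|\xi|^2$. After decreasing $\delta_0$, Proposition \ref{thr} gives \eqref{p2}.

Let $e$ be a unit vector. If $\la g(L)e,e\ra$ has a finite limit as $L\to\infty$, then by dominated convergence this limit equals $\lim_{\eta\to0}\eta^{-2}\Lambda(\eta e)\ge c$. Otherwise the limit is $+\infty$. So the increasing open sets $\{e:\la g(L)e,e\ra>c/2\}$ cover the unit sphere. By compactness one of them is the whole sphere.
\end{proof}

\section{Approximation of the resolvent and of the exponential}

\subsection{Approximation of the resolvent of $\A(\xi)$}
Let $P_0f=\int_Yq_0f\,dy$, regarded as a projector of $L_2(Y)$ onto the constants. Put
$$
\mathcal E(\xi,z)=(\A(\xi)+z)^{-1}-(\T(\xi)+z)^{-1}-\1_{\{|\xi|\le\delta_0\}}(w+\Lambda(\xi))^{-1}P_0.
$$

\begin{theorem}\label{resolv}
For $0<\lambda\le\delta_0$, $\xi\in\wt\Omega$ and $f\in L_2(Y)$ we have
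$$
\int_\R\bigl(\|\mathcal E(\xi,\lambda+i\omega)f\|^2+\|\mathcal E(\xi,\lambda+i\omega)^*f\|^2\bigr)\,d\omega\le C\lambda^{\beta-1}\|f\|^2.
$$
\end{theorem}

\begin{proof}
Let $\ell=1+\int_0^\infty e^{-\lambda s}\Theta(s)\,ds$. In all cases $\ell\le C\ln(2/\lambda)$, and $\ell\le C$ if $\beta=1$. Hence $\ell^2\le C\lambda^{\beta-1}$. The Cauchy inequality gives
$$
\|Fu\|^2\le\int_Yp|u|^2\,\wt N_\lambda1\,dy,\qquad|\Pi N_\zeta f|^2\le C\,(\M N_\lambda1)\,(\M N_0|f|^2).
$$
Since $\M N_\lambda1\le\ell$ and $\M\wt N_\lambda1\le\ell$, it follows from \eqref{kac} that
\begin{equation}\label{FN}
\|F\|_{\Bb\to L_2(Y)}+\|\Pi N_\zeta\|_{L_2(Y)\to\Bb}\le C\ell^{1/2}.
\end{equation}

First let $|\xi|\le\delta_0$ and $|\omega|\le2\delta_0$. By \eqref{res}, \eqref{schur} and \eqref{psi},
$$
(\A(\xi)+z)^{-1}f-N_\zeta f=F\wh R\Pi N_\zeta f+\gamma^{-1}\Bigl(\int_Yf\,\wt N_\zeta(p\psi)\,dy-\ff(\wh R\Pi N_\zeta f)\Bigr)(F1-F\wh R\Delta1).
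$$
Estimate \eqref{m1} and its backward version give $\|F1-1\|+\|\wt N_\zeta(p\psi)-q_0\|\le Cr^\beta$. By Lemma \ref{exp} and \eqref{FN}, we have $|\ff(\wh R\Pi N_\zeta f)|\le Cr\ell^{1/2}\|f\|$ and $\|F\wh R\Delta1\|\le Cr\ell^{1/2}$. Using \eqref{p2} and $r^2\le C\rho$, we obtain
$$
\|\mathcal E(\xi,z)\|\le C\ell+C(r^\beta+r\ell^{1/2})/\rho.
$$
Recall that $r\le|w|+2|\xi|$ and $\rho\ge c(\lambda+|\xi|^2+|\omega-\la\alpha,\xi\ra|)$. Integration over $|\omega|\le2\delta_0$ therefore gives
$$
\int\frac{r^2}{\rho^2}\,d\omega\le C,\qquad\int\frac r{\rho^2}\,d\omega\le C\ln\frac2\lambda+\frac{C|\xi|}{\lambda+|\xi|^2}\le C\lambda^{-1/2}.
$$
So this range of $\omega$ contributes at most $C\lambda^{\beta-1}\|f\|^2$.

Now let $|\xi|>\delta_0$ or $|\omega|>2\delta_0$. The term containing $P_0$ is either absent or, by \eqref{p1}, of norm at most $C/|\omega|$. It contributes $O(\|f\|^2)$. By \eqref{apr} and \eqref{FN}, the operator $Z=F(I-K)^{-1}\Pi N_\zeta$ satisfies
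$$
\|Zf\|\le C\ell^{1/2}\|p^{1/2}N_\zeta f\|,\qquad\|Z^*f\|\le C\ell^{1/2}\|p^{1/2}N_\zeta^*f\|.
$$
For the second bound we used $(Fu,f)=(p^{1/2}u,p^{1/2}N_\zeta^*f)$. Finally,
$$
\frac d{ds}\|e^{-s\T(\xi)}f\|^2=-2\|p^{1/2}e^{-s\T(\xi)}f\|^2,
$$
so the Plancherel theorem gives $\int_\R\|p^{1/2}N_\zeta f\|^2d\omega\le\pi\|f\|^2$. The same holds for $N_\zeta^*$. Thus $Z$ contributes at most $C\ell\|f\|^2$.
\end{proof}

\subsection{Approximation of the exponential}
Put
$$
\Phi_t(\xi)=\1_{\{|\xi|\le\delta_0\}}\exp\bigl(t(i\la\alpha,\xi\ra-\Lambda(\xi))\bigr).
$$

\begin{theorem}\label{fibre}
For $t>0$ and $\xi\in\wt\Omega$ we have
$$
\|e^{-t\A(\xi)}-e^{-t\T(\xi)}-\Phi_t(\xi)P_0\|\le Ct^{-\beta/2}.
$$
\end{theorem}

\begin{proof}
Write $U(t)=e^{-t\A(\xi)}$, $U_1(t)=e^{-t\T(\xi)}$, $U_0(t)=\Phi_t(\xi)P_0$ and $V=U-U_1-U_0$. The families $U$, $U_1$, $U_0$ have the semigroup property. They are uniformly bounded by \eqref{bdd} and \eqref{p1}, so we may assume $t\ge1/\delta_0$.

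The Laplace transform of $V$ is $\mathcal E(\xi,z)$. Theorem \ref{resolv} with $\lambda=1/t$ and the Plancherel theorem give
\begin{equation}\label{L2t}
\int_0^t\bigl(\|V(s)f\|^2+\|V(s)^*f\|^2\bigr)ds\le Ct^{1-\beta}\|f\|^2.
\end{equation}
For $0<s<t$ the semigroup property yields
$$
V(t)=U(t-s)V(s)+V(t-s)\bigl(U_1(s)+U_0(s)\bigr)+U_1(t-s)U_0(s)+U_0(t-s)U_1(s).
$$
Also, $\|U_1(s)P_0\|+\|P_0U_1(s)\|\le C\Theta(s)^{1/2}$. Hence, for $\|f\|=\|f'\|=1$,
$$
|(V(t)f,f')|\le C\bigl(\|V(s)f\|+\|V(t-s)^*f'\|+\Theta(s)^{1/2}+\Theta(t-s)^{1/2}\bigr).
$$
We average over $s\in(0,t)$ and apply the Cauchy inequality. The result follows from \eqref{L2t} and the bound $\int_0^t\Theta\,ds\le Ct^{1-\beta}$.
\end{proof}

\section{Homogenization of the linear Boltzmann operator}

\subsection{Main results}
The dilation $x\mapsto\eps x$ makes $\A_\eps$ and $\T_\eps$ unitarily equivalent to $\eps^{-2}\A$ and $\eps^{-2}\T$. All operators below act in $L_2(\R^d\times\Sp)$.

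\begin{theorem}\label{main1}
Assume \eqref{1.1}. Then for all $t>0$ and $\eps>0$
$$
\bigl\|e^{-t\A_\eps}-e^{-t\T_\eps}-\Phi_{t/\eps^2}(\eps D)\M[q_0^\eps]\bigr\|\le C(\eps t^{-1/2})^\beta.
$$
Here $\beta=1/2$ in general, and $\beta=1$ under condition \eqref{mom}. In addition,
\begin{equation}\label{unc}
\|\M e^{-t\T_\eps}\|+\|e^{-t\T_\eps}\M\|\le C\eps t^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
By scaling it is enough to take $\eps=1$. The function $\Phi_t$ is supported in $\wt\Omega$, so the fibres of $\Phi_t(D)\M[q_0]$ are $\Phi_t(\xi)P_0$. The first estimate therefore follows from Theorem \ref{fibre}. By the Cauchy inequality in $v$, each norm in \eqref{unc} is at most $\Theta(t)^{1/2}$.
\end{proof}

We now describe the empty slabs. Let $\mathcal P$ contain one vector from each pair $\pm k$ of primitive vectors of $\Z^d$. For $k\in\mathcal P$ let $O_k$ be the largest open subset of $\R/\Z$ such that $\sigma=0$ almost everywhere on $\{x:\la k,x\ra\in O_k\}$. Each component $J$ of $O_k$ is an arc and defines an {\it empty slab} with normal $k$. Put
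\begin{equation}\label{B}
\varkappa_k=\frac{|S^{d-2}|}{|S^{d-1}|\,|k|}\sum_J|J|^2,\qquad
B=\sum_{k\in\mathcal P}\varkappa_k\Bigl(\frac1{d-1}\Bigl(I-\frac{k\otimes k}{|k|^2}\Bigr)+\alpha\otimes\alpha\Bigr),
\end{equation}
where $|S^0|=2$. Proposition \ref{slab} below shows that the series converges and that
\begin{equation}\label{bs}
b_s(\eta):=s\int_Y\la\eta,v-\alpha\ra^2W_s\,dy\to\la B\eta,\eta\ra,\qquad s\to\infty.
\end{equation}
Since $b_s$ is a quadratic form, the convergence is uniform for bounded $\eta$. By \eqref{gL} and \eqref{bs},
\begin{equation}\label{log}
q_-B-o(1)I\le\frac{g(L)}{\ln L}\le q_+B+o(1)I,\qquad L\to\infty.
\end{equation}

\begin{theorem}\label{main2}
Assume \eqref{1.1}. Then \eqref{0.2} holds with the matrix $g(L)$ defined by \eqref{gL}.
\end{theorem}

\begin{proof}
Put $L=\sqrt t/\eps$. By Theorem \ref{main1} it suffices to show that
$$
\sup_{\eta\in\R^d}\Bigl|\1_{\{|\eta|\le\delta_0L\}}e^{-L^2\Lambda(\eta/L)}-e^{-\la g(L)\eta,\eta\ra}\Bigr|\to0,\qquad L\to\infty.
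$$
By Proposition \ref{pos}, both terms are at most $e^{-c|\eta|^2}$ in modulus when $L$ is large. So we may restrict $\eta$ to a fixed ball. The constants below depend on this ball.

The Cauchy inequality and Proposition \ref{tail} give $s\int_Y|\la\eta,v-\alpha\ra|W_s\,dy\le Cb_s(\eta)^{1/2}$. Hence \eqref{cmp} and \eqref{bs} imply
$$
|L^2\Lambda(\eta/L)-\la g(L)\eta,\eta\ra|\le\frac CL\int_0^Lb_s(\eta)^{1/2}ds+Cb_L(\eta)^{1/2}\le C\la B\eta,\eta\ra^{1/2}+o(1).
$$
Fix $\delta>0$. On the set where $\la B\eta,\eta\ra\le\delta$, the two exponentials differ by at most $C\delta^{1/2}+o(1)$. On the rest of the ball, $\la g(L)\eta,\eta\ra\to\infty$ uniformly by \eqref{log}. The difference of the exponents stays bounded there, so both exponentials tend to zero. It remains to let $\delta\to0$.
\end{proof}

\begin{theorem}\label{main3}
Assume \eqref{1.1}.

\noindent$1^\circ$. If $\int_Ym\,dy<\infty$, then $g(L)$ converges to a positive definite matrix $g^0$, and \eqref{0.2} holds with $g^0$ in place of $g(\sqrt t/\eps)$. Under condition \eqref{mom} the error is then at most $C\eps t^{-1/2}$.

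\noindent$2^\circ$. If $\int_Ym\,dy=\infty$, then $e^{-t\A_\eps^*}\to0$ strongly as $\eps\to0$, for every $t>0$. Thus there is no diffusion limit on this time scale.

\noindent$3^\circ$. We always have $g(L)=O(\ln L)$. We have $g(L)=o(\ln L)$ if and only if there is no empty slab.

\noindent$4^\circ$. Under condition \eqref{sdb} formula \eqref{0.3} holds, and for every $t>0$
$$
\M\exp\Bigl(-\frac{t}{\ln(1/\eps)}\A_\eps\Bigr)\to e^{t\operatorname{div}B\nabla}\M,\qquad\eps\to0,
$$
strongly. If there are two non-parallel empty slabs, then $B$ is positive definite and the convergence holds in the operator norm.
\end{theorem}

\begin{proof}
We have $1-|\alpha|\le|v-\alpha|\le2$. So the trace of $g(L)$ is bounded exactly when $\int_Ym\,dy=\int_0^\infty\int_YW_s\,dy\,ds$ is finite. In that case $g(L)\to g^0\ge cI$, and the first claim of $1^\circ$ follows from Theorem \ref{main2}.

Under \eqref{mom}, letting $L\to\infty$ in \eqref{cmp} gives $|\Lambda(\xi)-\la g^0\xi,\xi\ra|\le C|\xi|^3$. With $\tau=t/\eps^2$, the two multipliers then differ by at most $C\tau|\xi|^3e^{-c\tau|\xi|^2}$ for $|\xi|\le\delta_0$, and by at most $e^{-c\tau\delta_0^2}$ otherwise. Both bounds are $O(\tau^{-1/2})$. Theorem \ref{main1} completes the proof of $1^\circ$.

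If the trace is unbounded, then $\la g(L)\xi,\xi\ra\to\infty$ for all $\xi$ outside a proper subspace. Hence the adjoint of the third operator in \eqref{0.2} tends to zero strongly. For continuous compactly supported $f$ we also have
$$
\|e^{-t\T_\eps^*}f\|^2\le\Theta(t/\eps^2)\int_{\R^d}\sup_v|f|^2\,dx\to0.
$$
This proves $2^\circ$. Statement $3^\circ$ follows from \eqref{log} and \eqref{B}.

Under \eqref{sdb} we have $q_\pm=1$ and $\alpha=0$, so \eqref{log} becomes \eqref{0.3}. For $t'=t/\ln(1/\eps)$ we get $t'g(\sqrt{t'}/\eps)\to tB$. The corresponding Gaussian multipliers converge pointwise, and uniformly if $B$ is positive definite. Now $4^\circ$ follows from Theorem \ref{main2} and \eqref{unc}.
\end{proof}

\subsection{Concluding remarks}
$ $

1. If there is an empty slab, the exponent $\beta=1/2$ in Theorem \ref{main1} cannot be increased. Let $k$ be the normal and $e\perp k$ a unit vector. Put $L=(t\ln t)^{1/2}$ and $\xi=e/L$. Then $\Lambda(\xi)=O(1/t)$ by \eqref{im}. Let $\mathcal O$ be the set of $y$ whose rays stay in the slab up to time $L$. In the notation of the proof of Theorem \ref{fibre}, Duhamel's formula shows that the expression
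$$
(X(t)1)(y)-e^{iL\la\xi,v\ra}(X(t-L)1)(y_L),\qquad y\in\mathcal O,
$$
vanishes for $X=U$ and for $X=U_1$. For $X=U_0$ it equals $\Phi_t(\xi)(1-e^{i\la e,v-\alpha\ra+L\Lambda(\xi)})$. The norm of this function in $L_2(\mathcal O)$ is at least $cL^{-1/2}$ for large $t$. Hence $\|V(t)\|+\|V(t-L)\|\ge c(t\ln t)^{-1/4}$.

2. Under \eqref{mom}, integrating the estimate of Theorem \ref{main3}, $1^\circ$, against $e^{-t}dt$ gives the analogue of the result of \cite{PSSZ}:
$$
\bigl\|(\A_\eps+I)^{-1}-(\T_\eps+I)^{-1}-\bigl(-\operatorname{div}g^0\nabla-\eps^{-1}\la\alpha,\nabla\ra+I\bigr)^{-1}\M[q_0^\eps]\bigr\|\le C\eps.
$$
Condition \eqref{mom} holds, in particular, if the integrals of $\sigma$ over all segments of some fixed length are bounded below by a positive constant. In that case $\|(\T_\eps+I)^{-1}\|=O(\eps^2)$.

3. The absence of empty slabs does not imply normal diffusion. For $\sigma(x)=\exp(-1/\sin^2\pi x_1)$ we have $\sigma\le1/s$ when $|x_1|\le c(\ln s)^{-1/2}$. So $\int_YW_s\,dy\ge c/(s\ln s)$ for large $s$. Here $g(L)$ is unbounded, although it is $o(\ln L)$.

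4. Formula \eqref{B} shows that a non-zero drift produces superdiffusion in the direction of $\alpha$, even if $\alpha$ is transversal to all empty slabs. Without \eqref{sdb} we prove only the two-sided bound \eqref{log}, and we do not claim that $g(L)/\ln L$ converges. We also give no rate in Theorem \ref{main2} for general $\sigma$.

\section{Appendix I. The tail of the free path}

\subsection{Proof of Proposition \ref{tail}}
Fix $x$ and $s\ge1$. Write
$$
\sigma^0(h)=\sigma(x+h)-\bar\sigma=\sum_{n\ne0}c_ne^{2\pi i\la n,h\ra}.
$$
Take $\chi\in C_0^\infty(1,2)$ with $\chi\ge0$ and $\int\chi=1$, and put $X(v)=\int\chi(b)\sigma^0(sbv)\,db$. If $|X(v)|\le\bar\sigma/2$, then $\int_0^{2s}\sigma(x+s'v)\,ds'\ge cs$. By the Chebyshev inequality it suffices to prove that
\begin{equation}\label{X}
\int_\Sp X(v)^2\,dv\le Cs^{-1}\sum_n|c_n|^2.
\end{equation}

Write $X(v)^2$ as a double integral over $b,b'$, and substitute $b'=\theta b$, $h=bv$. This gives
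$$
\int_\Sp X^2\,dv=\int_{1/2}^2\int_{\R^d}\chi_\theta(h)\,\sigma^0(sh)\,\sigma^0(s\theta h)\,dh\,d\theta,\qquad\chi_\theta(h)=\frac{\chi(|h|)\chi(\theta|h|)}{|S^{d-1}|\,|h|^{d-2}}.
$$
The functions $\chi_\theta$ form a bounded family in $C_0^\infty(\R^d)$. The Fourier series of $\sigma^0$ converges in $L_{2,\rm loc}$. Therefore
$$
\int_\Sp X^2\,dv\le C\sum_{n,n'\ne0}|c_n||c_{n'}|\,\kappa(n,n'),\qquad\kappa(n,n')=\int_{1/2}^2\frac{d\theta}{(1+s|n-\theta n'|)^{d+2}}.
$$
Given $n'\ne0$, choose $j$ with $n'_j\ne0$. Then
$$
\sum_n\kappa(n,n')\le C\int_{1/2}^2\frac{d\theta}{(1+s\operatorname{dist}(\theta n'_j,\Z))^2}\le\frac Cs.
$$
The substitution $\theta\mapsto1/\theta$ shows that $\kappa(n,n')\le C\kappa(n',n)$. The Schur test now gives \eqref{X}. \qed

\subsection{The leading term}

\begin{proposition}\label{slab}
We have $\sum_k\varkappa_k<\infty$. For every continuous function $\phi\ge0$ on $\Sp$,
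$$
\lim_{s\to\infty}s\int_Y\phi(v)W_s\,dy=\sum_{k\in\mathcal P}\varkappa_k\int_{\Sp\cap k^\perp}\phi(v')\,dv',
$$
where $dv'$ is the normalized measure on $\Sp\cap k^\perp$.
\end{proposition}

\begin{proof}
Let $\wh\sigma_n$ be the Fourier coefficients of $\sigma$, and put
\begin{equation}\label{Xs}
X_s(x,v)=\frac1s\int_0^s\sigma(x+s'v)\,ds'=\sum_n\wh\sigma_ne^{2\pi i\la n,x\ra}\int_0^1e^{2\pi is\theta\la n,v\ra}\,d\theta.
\end{equation}
Then $e^{-\mu_+sX_s}\le W_s\le e^{-\mu_-sX_s}$. The Chebyshev inequality and the Parseval identity give
$$
\int_\Omega W_s\,dx\le e^{-cs}+C\sum_{n\ne0}|\wh\sigma_n|^2\min\{1,|s\la n,v\ra|^{-2}\}.
$$
Fix $M\ge1$. For $k\in\mathcal P$ with $|k|\le M$, let $Z_k=\{v:|\la k,v\ra|\le M/s\}$. For $s\ge M$, the integral of each minimum over the complement of $\bigcup Z_k$ is at most $C/(Ms)$. For $|n|\le M$ this follows from the definition of $Z_k$. For $|n|>M$ even the integral over $\Sp$ is at most $C/(s|n|)$. So this complement contributes at most $C\|\phi\|_\infty/M$ to the limit. Two different zones $Z_k$ intersect in a set of measure $O(s^{-2})$. It remains to consider a single zone.

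Parametrize $Z_k$ by $b=s\la k,v\ra\in[-M,M]$ and by the normalized projection $v'$ of $v$ onto $k^\perp$. Then
$$
s\,dv=(1+o(1))\frac{|S^{d-2}|}{|S^{d-1}|\,|k|}\,db\,dv'.
$$
For almost every $v'$ we have $\la n,v'\ra\ne0$ for all $n\in\Z^d\setminus\Z k$. For such $v'$ and fixed $b\ne0$, formula \eqref{Xs} shows that
$$
X_s(x,v)\to\int_0^1\sigma_k(\la k,x\ra+b\theta)\,d\theta\quad\text{in }L_2(\Omega).
$$
Here $\sigma_k$ is the conditional mean of $\sigma$ given $\la k,x\ra\bmod1$. The essential support of $\sigma_k$ is the complement of $O_k$.

Consider the open arc from $\la k,x\ra$ to $\la k,x\ra+b$. If it is not contained in $O_k$, the above limit is positive. So $W_s\to0$ in measure on the set of such $x$. If the arc is contained in $O_k$, the ray stays in an empty slab, and $W_s=1$ for almost all such $x$. These $x$ form a set of measure $\sum_J(|J|-|b|)_+$. The integral of this quantity over $b$ is $\sum_J|J|^2$.

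By dominated convergence, $Z_k$ contributes $\varkappa_k\int\phi\,dv'$ to the limit. For $\phi=1$ the sums of these contributions are bounded, by Proposition \ref{tail}. It remains to let $M\to\infty$.
\end{proof}

Taking $\phi(v)=\la\eta,v-\alpha\ra^2$ gives \eqref{bs}. Indeed, on $\Sp\cap k^\perp$ the mean of $v'$ is zero, and the mean of $v'\otimes v'$ is $(I-k\otimes k/|k|^2)/(d-1)$.

\section{Appendix II. Construction of the function $q_0$}

We prove Proposition \ref{dens} by an argument of Doeblin--Fortet type. For $q\in L_\infty(Y)$ put
$$
\mathbf Gq=\wt N_0h,\qquad h(x,v)=\sigma(x)\int_\Sp\mu(x,v',v)q(x,v')\,dv'.
$$
Equation \eqref{q0} means that $\mathbf Gq_0=q_0$. By \eqref{id} and \eqref{kac}, $\mathbf G$ is the adjoint of the operator $[p]\Pi N_0$, which is bounded in $L_1(Y)$. So $\mathbf G$ is weak-$*$ continuous. Since $N_0p=1$, it preserves $\int_Ypq\,dy$.

Let $q\ge0$ and $\int_Ypq\,dy=1$. We have $\mu_-\sigma\M q\le h\le\mu_+\sigma\M q$ and $\wt N_0p=1$. Hence
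\begin{equation}\label{G1}
\frac{\mu_-}{\mu_+}\operatorname*{ess\,inf}\M q\le\mathbf Gq\le\frac{\mu_+}{\mu_-}\|\M q\|_\infty.
\end{equation}
Next we estimate
$$
\M\mathbf Gq(x)=\int_\Sp\int_0^\infty\wt W_s(x,v)\,h(x-sv,v)\,ds\,dv.
$$
For $s\le\sqrt d$ we have $\wt W_s\ge c$. Polar coordinates therefore give $\M\mathbf Gq\ge c\int_\Omega\sigma\,\M q\,dx\ge c'$.

For an upper bound take $\eta\in(0,1)$. The ranges $s<\eta$ and $s>1/\eta$ together contribute at most $C(\eta+\Theta(1/\eta))\|\M q\|_\infty$. In polar coordinates, the range $\eta\le s\le1/\eta$ contributes at most $C_\eta\int_\Omega\sigma\,\M q\,dx$. By Proposition \ref{tail} we can fix $\eta$ so that
\begin{equation}\label{G2}
c'\le\M\mathbf Gq\le\tfrac12\|\M q\|_\infty+C.
\end{equation}

Start from the constant function $q$ with $\int_Ypq\,dy=1$. By \eqref{G2} and \eqref{G1}, all the iterates $\mathbf G^nq$ lie between two positive constants. Any weak-$*$ limit point of their Ces\`aro means satisfies the same bounds and is a fixed point of $\mathbf G$. After normalization it is the required function $q_0$. \qed

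\begin{thebibliography}{99}

\bibitem{AD} J.~Aaronson, M.~Denker, {\it Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. {\bf 1} (2001).

\bibitem{AB} G.~Allaire, G.~Bal, {\it Homogenization of the criticality spectral equation in neutron transport}, M2AN Math. Model. Numer. Anal. {\bf 33} (1999).

\bibitem{BBGS} C.~Bardos, E.~Bernard, F.~Golse, R.~Sentis, {\it The diffusion approximation for the linear Boltzmann equation with vanishing scattering coefficient}, Commun. Math. Sci. {\bf 13} (2015); arXiv:1309.1774.

\bibitem{BH} C.~Bardos, H.~Hutridurga, {\it Simultaneous diffusion and homogenization asymptotic for the linear Boltzmann equation}, arXiv:1605.01610.

\bibitem{Be} D.~J.~Behrens, {\it The effect of holes in a reacting material on the passage of neutrons}, Proc. Phys. Soc. A {\bf 62} (1949).

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou, {\it Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. {\bf 15} (1979).

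\bibitem{BS} E.~Bernard, F.~Salvarani, {\it On the exponential decay to equilibrium of the degenerate linear Boltzmann equation}, J. Funct. Anal. {\bf 265} (2013).

\bibitem{BSu} M.~Sh.~Birman, T.~A.~Suslina, {\it Second order periodic differential operators. Threshold properties and homogenization}, St. Petersburg Math. J. {\bf 15} (2004).

\bibitem{BGT} C.~B\"orgers, C.~Greengard, E.~Thomann, {\it The diffusion limit of free molecular flow in thin plane channels}, SIAM J. Appl. Math. {\bf 52} (1992).

\bibitem{BGW} J.~Bourgain, F.~Golse, B.~Wennberg, {\it On the distribution of free path lengths for the periodic Lorentz gas}, Comm. Math. Phys. {\bf 190} (1998).

\bibitem{De} C.~P.~Dettmann, {\it New horizons in multidimensional diffusion: the Lorentz gas and the Riemann hypothesis}, J. Stat. Phys. {\bf 146} (2012).

\bibitem{Ge} E.~M.~Gelbard, {\it Streaming in lattices}, Adv. Nucl. Sci. Technol. {\bf 15} (1983).

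\bibitem{GM} T.~Goudon, A.~Mellet, {\it Homogenization and diffusion asymptotics of the linear Boltzmann equation}, ESAIM Control Optim. Calc. Var. {\bf 9} (2003).

\bibitem{HL} D.~Han-Kwan, M.~L\'eautaud, {\it Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium}, Ann. PDE {\bf 1} (2015).

\bibitem{La} E.~W.~Larsen, {\it Neutron transport and diffusion in inhomogeneous media. I}, J. Math. Phys. {\bf 16} (1975).

\bibitem{MT} J.~Marklof, B.~T\'oth, {\it Superdiffusion in the periodic Lorentz gas}, Comm. Math. Phys. {\bf 347} (2016).

\bibitem{NSV} P.~N\'andori, D.~Sz\'asz, T.~Varj\'u, {\it Tail asymptotics of free path lengths for the periodic Lorentz process: on Dettmann's geometric conjectures}, Comm. Math. Phys. {\bf 331} (2014).

\bibitem{PSSZ} A.~L.~Piatnitski, V.~A.~Sloushch, T.~A.~Suslina, E.~A.~Zhizhina, {\it Homogenization of non-symmetric convolution type operators}, arXiv preprint, June 2025.

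\bibitem{Se} R.~Sentis, {\it Approximation and homogenization of a transport process}, SIAM J. Appl. Math. {\bf 39} (1980).

\bibitem{SV} D.~Sz\'asz, T.~Varj\'u, {\it Limit laws and recurrence for the planar Lorentz process with infinite horizon}, J. Stat. Phys. {\bf 129} (2007).

\end{thebibliography}

\end{document}
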